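\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tors}{\mathrm{tors}}

\title[Torsion homology growth via eigenvalues]{Torsion homology growth of polynomially growing free-by-cyclic groups via eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Andrew, Hughes and Kudlinska that a polynomially growing free-by-cyclic group has vanishing torsion homology growth in all degrees and along all Farber sequences. The torsion is bounded by a single determinant, which is estimated from the traces and norms of the powers of the Fox Jacobian. The proof uses no train tracks, splittings, rebuilding or $\ell^2$-invariants.
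\end{abstract}

\maketitle

\section{Introduction}

The volume of a hyperbolic $3$-manifold is expected to be visible in the torsion in the homology of its finite covers \cite{BV13,Le18}. The quantity which should detect it makes sense for any group $\Gamma$ with a finite classifying space. Given a Farber sequence $(\Gamma_n)$ of finite index subgroups (see Section~\ref{sec minor}), put
\[
t^{(2)}_j(\Gamma;\Gamma_n)=\limsup_{n\to\infty}\frac{\log|H_j(\Gamma_n;\Z)_\tors|}{|\Gamma:\Gamma_n|}.
\]
A conjecture of L\"uck \cite{Lue13} predicts that, when $\Gamma$ is $\ell^2$-acyclic, the integral torsion $\rho^\Z(\Gamma)=\sum_j(-1)^jt_j^{(2)}(\Gamma;\Gamma_n)$ agrees with the $\ell^2$-torsion $\rho^{(2)}(\Gamma)$.

Free-by-cyclic groups are a natural test case, as they include the fundamental groups of fibred cusped $3$-manifolds. For polynomially growing monodromy, the torsion gradients were computed by Andrew, Hughes and Kudlinska \cite[Theorem~A]{AHK24}. The purpose of this note is to give an elementary proof of their theorem.

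\begin{thmx}\label{thm main}
Suppose that $\varphi\in\Aut(F_m)$ is polynomially growing, and put $\Gamma=F_m\rtimes_\varphi\Z$. For every Farber sequence $(\Gamma_n)$ of $\Gamma$ and every $j\geq0$ we have $t^{(2)}_j(\Gamma;\Gamma_n)=0$.
\end{thmx}

The original proof splits a finite index subgroup of $\Gamma$ as a graph of groups, using improved relative train tracks \cite{BFH00} and work of Andrew--Martino \cite{AM22}. It then establishes, by induction, the cheap rebuilding property of Abert--Bergeron--Fr\k{a}czyk--Gaboriau \cite{ABFG25}. A second proof, due to Andrew--Guerch--Hughes--Kudlinska \cite{AGHK}, obtains the splittings from work of Guirardel--Horbez on relative free factor graphs. An algebraic form of rebuilding is developed in \cite{LLMSU}. Both proofs thus combine a structure theorem for $\varphi$ with a general theory of torsion growth.

We need neither ingredient. The torsion in $H_1(\Gamma_n;\Z)$ is at most $|\det(I-B_n)|$, where $B_n$ is obtained from the twisted Fox Jacobian of $\varphi$ by changing a few columns. Polynomial growth confines the limiting eigenvalue distribution of $B_n$ to the closed unit disc. The Farber condition makes its moments $\int z^k$, $k\geq1$, vanish. Such a measure has the mean value property, so the average of $\log|1-z|$ is at most $0$, and this is the theorem. Beyond linear algebra, we use only Fox calculus, the basic geometry of axes in a tree, and weak compactness of probability measures on a disc. We do not recover the cheap rebuilding property itself.

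Clay proved that $\rho^{(2)}(\Gamma)=0$ when $\varphi$ is polynomially growing \cite[Theorem~5.1]{Cla17}. As observed in \cite{AHK24}, L\"uck's conjecture for these groups follows.

\begin{corx}
For $\Gamma$ as in Theorem~\ref{thm main}, both $\rho^\Z(\Gamma)$ and $\rho^{(2)}(\Gamma)$ are zero.
\end{corx}

Our argument is closest to the work of L\^e and of Clay. L\^e \cite{Le18}, building on L\"uck \cite{Lue94}, bounds the torsion growth of a $3$-manifold by a Fuglede--Kadison determinant, and shows that such bounds survive small perturbations of the matrices. Clay \cite{Cla17}, following \cite[Section~7.4.3]{Lue02}, bounds the Fuglede--Kadison determinant of the matrix $I-tJ$ used below by the growth of the powers of $tJ$. What shortens the argument here is the use of eigenvalues in place of singular values, which allows everything to be read off from finite matrices. The limiting measures play the role of Brown's spectral measure \cite{Bro86}, and moment arguments of this kind are familiar in the study of non-Hermitian matrix sequences, see for instance \cite{GS07}. None of these results is used in the proof.

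\subsection*{Structure of the paper}
Section~\ref{sec background} compares two notions of growth and writes down the boundary matrix of $\Gamma$. Section~\ref{sec minor} recalls Farber sequences and proves two lemmas about matrices. These are assembled into a proof of Theorem~\ref{thm main} in Section~\ref{sec proof}.

\section{Background on growth and Fox calculus}\label{sec background}

Let $x_1,\dots,x_m$ be a basis of $F_m$. We assume $m\geq1$, since Theorem~\ref{thm main} is trivial for $\Gamma=\Z$. Write $|g|$ for the word length of $g\in F_m$ and $|\bar g|$ for its cyclically reduced length. An automorphism $\varphi$ is \emph{polynomially growing} if, for each $g\in F_m$, the sequence $|\overline{\varphi^k(g)}|$ is bounded above by a polynomial in $k$.

We will need a bound on the word lengths
\[
\ell_k=\sum_{i=1}^m|\varphi^k(x_i)|.
\]
The following lemma is well known, compare \cite[Lemma~2.3]{Lev09}. We give a direct proof so that nothing depends on train tracks.

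\begin{lemma}\label{lem growth}
If $\varphi$ is polynomially growing, then $\ell_k$ is bounded above by a polynomial in $k$.
\end{lemma}

\begin{proof}
If $m=1$ then $\ell_k=1$, so let $m\geq2$. Each $g\neq1$ acts on the Cayley tree of $F_m$ by translating an axis $L_g$ through a distance $|\bar g|$. For $g,h\neq 1$ we have three standard facts (see \cite[Section~1]{CM87} for the first two).
\begin{enumerate}
\item[(a)] $|g|=|\bar g|+2\dist(1,L_g)$.
\item[(b)] $2\dist(L_g,L_h)\leq|\overline{gh}|$.
\item[(c)] If $gh\neq hg$, then $L_g\cap L_h$ has length at most $|\bar g|+|\bar h|$.
\end{enumerate}
To see (c), suppose that the overlap is longer, and invert $h$ if necessary so that $g$ and $h$ translate it in the same direction. Then $gh$ and $hg$ agree on a vertex of the overlap, so they are equal.

Let $\Sigma=\{x_i,\varphi(x_i): 1\leq i\leq m\}$. Choose positive integers $c,d$ such that $R_k=c(k+1)^d$ bounds $|\overline{\varphi^k(w)}|$ for all $k\geq0$ and all $w$ in the finite set $\Sigma\cup\Sigma\Sigma$. By (b), the closed $R_k$-neighbourhoods of the axes of the elements of $\varphi^k(\Sigma)$ intersect pairwise. A finite family of pairwise intersecting subtrees has a common vertex, so these neighbourhoods share a vertex $q_k$.

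The elements $g=\varphi^{k+1}(x_1)$ and $h=\varphi^{k+1}(x_2)$ do not commute, and they belong to both $\varphi^k(\Sigma)$ and $\varphi^{k+1}(\Sigma)$. Hence $q_k$ and $q_{k+1}$ are each within $R_{k+1}$ of both $L_g$ and $L_h$. Every point of the segment $[q_k,q_{k+1}]$ further than $R_{k+1}$ from both ends therefore lies in $L_g\cap L_h$, and (c) gives $\dist(q_k,q_{k+1})\leq4R_{k+1}$. Summing, $\dist(1,q_k)=O(k^{d+1})$. By (a),
\[
|\varphi^k(x_i)|\leq R_k+2\bigl(\dist(1,q_k)+R_k\bigr)=O(k^{d+1}).\qedhere
\]
\end{proof}

We use the presentation
\[
\Gamma=\langle x_1,\dots,x_m,t\mid x_it\varphi(x_i)^{-1}t^{-1},\ 1\leq i\leq m\rangle,
\]
so that $gt=t\varphi(g)$ for $g\in F_m$. Its presentation complex $X$ is the mapping torus of a homotopy equivalence of a rose, and is therefore a $2$-dimensional classifying space for $\Gamma$.

Let $J(\varphi)=(\partial\varphi(x_i)/\partial x_j)_{i,j}$ be the matrix of Fox derivatives \cite{Fox53}, and put $A=tJ(\varphi)$, an $m\times m$ matrix over $\Z\Gamma$. Differentiating the relators shows that the second boundary map of the universal cover of $X$ is right multiplication by the $m\times(m+1)$ matrix
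\begin{equation}\label{eq boundary}
D=(\,I-A\mid C\,),
\end{equation}
where $C$ is the column with entries $x_i-1$.

\begin{lemma}\label{lem powers}
For $k\geq1$, the matrix $A^k$ is a sum of $\ell_k$ matrices, each having a single non-zero entry, which is of the form $\pm\gamma$ with $\gamma\in\Gamma\setminus\{1\}$.
\end{lemma}

\begin{proof}
The chain rule for Fox derivatives reads $J(\varphi^{k+1})=\varphi(J(\varphi^k))\,J(\varphi)$. Together with $gt=t\varphi(g)$, it gives $A^k=t^kJ(\varphi^k)$ by induction. Each letter of $\varphi^k(x_i)$ contributes one term $\pm g$, with $g\in F_m$, to one entry of the $i$th row of $J(\varphi^k)$. Finally, $t^kg\neq1$ because $k\geq1$.
\end{proof}

\section{Minor repairs}\label{sec minor}

A sequence $(\Gamma_n)$ of finite index subgroups of $\Gamma$ is a \emph{Farber sequence} \cite{Far98} if, for each $\gamma\neq1$, the proportion of cosets of $\Gamma_n$ fixed by $\gamma$ tends to $0$. The subgroups need not be normal or nested, and it does not matter whether left or right cosets are used. Put $N_n=|\Gamma:\Gamma_n|$, and let $\pi_n(\gamma)$ be the permutation matrix of the right action of $\gamma$ on $\Gamma_n\backslash\Gamma$. The condition says that
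\begin{equation}\label{eq farber}
\tr\pi_n(\gamma)=o(N_n)\qquad\text{for each }\gamma\in\Gamma\setminus\{1\}.
\end{equation}

The rest of this section is linear algebra. We write $\|\cdot\|$ for the Euclidean operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The first lemma repairs a singular matrix so that its determinant bounds the torsion.

\begin{lemma}\label{lem minor}
Let $P=(\,T\mid U\,)$ be an integer matrix of size $M\times M'$, where $T$ is square of rank $M-b$. There is an $M\times M$ integer matrix $S$, differing from $T$ in at most $b$ columns, such that
\[
\|S\|\leq\|P\|+1\qquad\text{and}\qquad\bigl|(\Z^{M'}/\Z^MP)_\tors\bigr|\leq|\det S|.
\]
\end{lemma}

\begin{proof}
Let $r=\rk P$. Choose $M-b$ linearly independent columns of $T$. Extend them by columns of $U$ to a basis of the column space of $P$, and then by columns of the identity matrix to a basis of $\Q^M$. Let $S$ have these vectors as its columns, with those from $T$ kept in their original positions. Up to the order of its columns, $S$ is a submatrix of $(\,P\mid I\,)$, which gives the norm bound.

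By the Smith normal form, the order of the torsion subgroup is the greatest common divisor of the $r\times r$ minors of $P$. Laplace expansion along the $r$ columns taken from $P$ writes $\det S$ as an integer combination of these minors. So the order divides $\det S$, which is non-zero.
\end{proof}

The second lemma is the heart of the proof. It shows that few columns need repairing and that the resulting determinant is small.

\begin{lemma}\label{lem eigen}
Let $A_n$ be complex $M_n\times M_n$ matrices, and let $c_k>0$ satisfy $\limsup_kc_k^{1/k}\leq1$. Suppose that, for each $k\geq1$,
\[
\sup_n\|A_n^k\|\leq c_k\qquad\text{and}\qquad\tr(A_n^k)=o(M_n)\ \text{ as }n\to\infty.
\]
Then the following hold.
\begin{enumerate}
\item $\dim\ker(I-A_n)=o(M_n)$.
\item If $B_n$ are $M_n\times M_n$ matrices with $\sup_n\|B_n\|<\infty$ and $\rk(B_n-A_n)=o(M_n)$, then
\[
\limsup_{n\to\infty}\frac{1}{M_n}\log|\det(I-B_n)|\leq0.
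\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_n$ be as in (2); for (1) we will take $B_n=A_n$. Let $\mu_n$ be the probability measure giving mass $1/M_n$ to each eigenvalue of $B_n$, counted with algebraic multiplicity. These measures are supported in a common compact disc. If either conclusion failed, it would fail along a subsequence on which they converge weakly. We may therefore assume that $\mu_n$ converges weakly to a probability measure $\mu$.

Fix $k\geq1$. The matrices
\[
E_n=B_n^k-A_n^k=\sum_{i=0}^{k-1}B_n^i(B_n-A_n)A_n^{k-1-i}
\]
have bounded norm and rank $o(M_n)$, so $\tr E_n$ and $\|E_n\|_2^2$ are both $o(M_n)$. Hence
\begin{equation}\label{eq moments}
\int z^k\,d\mu=\lim_{n\to\infty}\frac{\tr(B_n^k)}{M_n}=0.
\end{equation}
By unitary triangularisation, the eigenvalues $\lambda_i$ of any square matrix $Y$ satisfy Schur's inequality $\sum_i|\lambda_i|^2\leq\|Y\|_2^2$. Since $\|B_n^k\|_2\leq c_k\sqrt{M_n}+\|E_n\|_2$, this gives
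\[
\int|z|^{2k}\,d\mu\leq\limsup_{n\to\infty}\frac{\|B_n^k\|_2^2}{M_n}\leq c_k^2.
\]
For $s>1$ it follows that $\mu(\{|z|\geq s\})\leq c_k^2s^{-2k}$, which tends to $0$ as $k\to\infty$. Thus $\mu$ is supported in the closed unit disc. Integrating Taylor series term by term and using \eqref{eq moments}, we obtain
\begin{equation}\label{eq mean}
\int f\,d\mu=f(0)
\end{equation}
for every $f$ which is holomorphic on a disc $\{|z|<s\}$ with $s>1$.

(1) On the closed unit disc, the polynomials $((1+z)/2)^k$ converge boundedly to the indicator function of $\{1\}$. So \eqref{eq mean} gives $\mu(\{1\})=\lim_k2^{-k}=0$. As $\{1\}$ is closed, weak convergence implies $\mu_n(\{1\})\to0$. When $B_n=A_n$ we have $\dim\ker(I-A_n)\leq M_n\,\mu_n(\{1\})$, as required.

(2) Fix $s>1$. The function $h(z)=\log\max(|1-z|,|s-z|)$ is continuous on $\C$, and on the closed unit disc it equals $\log|s-z|$, the real part of $\log(s-z)$. By \eqref{eq mean},
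\[
\frac{1}{M_n}\log|\det(I-B_n)|=\int\log|1-z|\,d\mu_n\leq\int h\,d\mu_n\longrightarrow\int h\,d\mu=\log s.
\]
Now let $s$ decrease to $1$.
\end{proof}

\section{Proof of the main theorem}\label{sec proof}

\begin{prop}\label{prop main}
Let $\Gamma=F_m\rtimes_\varphi\Z$ and suppose that $\limsup_k\ell_k^{1/k}\leq1$. Then every Farber sequence $(\Gamma_n)$ satisfies $\log|H_1(\Gamma_n;\Z)_\tors|=o(N_n)$.
\end{prop}

\begin{proof}
Put $M_n=mN_n$. Extend $\pi_n$ linearly to $\Z\Gamma$ and apply it to the entries of $A$, $C$ and $D$, obtaining integer matrices $A_n$, $C_n$ and $D_n$. By \eqref{eq boundary}, the second boundary map of the cover of $X$ corresponding to $\Gamma_n$ is right multiplication by $D_n=(\,I-A_n\mid C_n\,)$. Hence $H_1(\Gamma_n;\Z)$ is a subgroup of $\Z^{M_n+N_n}/\Z^{M_n}D_n$.

By Lemma~\ref{lem powers}, for $k\geq1$ the matrix $A_n^k$ is a sum of $\ell_k$ block matrices, each with a single non-zero block $\pm\pi_n(\gamma)$, where $\gamma\neq1$ does not depend on $n$. Each summand has norm $1$, and has trace $o(N_n)$ by \eqref{eq farber}. So
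\[
\|A_n^k\|\leq\ell_k\qquad\text{and}\qquad\tr(A_n^k)=o(M_n),
\]
and Lemma~\ref{lem eigen} applies with $c_k=\ell_k$. Its first part shows that $b_n=\dim\ker(I-A_n)$ is $o(M_n)$.

Apply Lemma~\ref{lem minor} to $D_n$, and write the resulting matrix as $I-B_n$. Then $\rk(B_n-A_n)\leq b_n$, and the norms $\|B_n\|$ are bounded because $\|D_n\|\leq1+\ell_1+2m$. Moreover,
\[
0\leq\frac{\log|H_1(\Gamma_n;\Z)_\tors|}{N_n}\leq\frac{m}{M_n}\log|\det(I-B_n)|.
\]
By the second part of Lemma~\ref{lem eigen}, the limit superior of the right-hand side is at most $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Each $\Gamma_n$ has a $2$-dimensional classifying space, so $H_j(\Gamma_n;\Z)$ is torsion-free for $j\neq1$. For $j=1$, combine Lemma~\ref{lem growth} with Proposition~\ref{prop main}.
\end{proof}

\end{document}
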